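\documentclass[preprint,3p]{elsarticle}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bigO}{\mathrm{O}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newproof{proof}{Proof}

\begin{document}

\title{Binary insertion is optimal among series--parallel sorting algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We call a sorting algorithm series--parallel if the partial order that it knows
is series--parallel after every comparison. The class contains multi-pivot
QuickSort, MergeSort, insertion and search tree sorts, tournament sort, sorting
with binomial queues or pairing heaps, and all adaptive combinations of their
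basic steps.

We determine the exact comparison complexity of this class for every number $n$
of keys: binary insertion is optimal, both on average and in the worst case. In
particular, for large $n$ these algorithms need more than $\log_2 n!+0.052n$
comparisons on average. Binary insertion also minimizes all exponential moments
and, asymptotically, all quantiles. Every algorithm of the class with optimal
mean has the same cost distribution as binary insertion.

The proofs rest on a conservation law, valid on every input, for the numerators
and denominators of the conditional probabilities of the comparisons made.
\end{abstract}

\maketitle

\section{Introduction}

Sorting $n$ distinct keys takes at least
$\lg n! = n\lg n-1.4426\ldots n+\bigO(\log n)$ comparisons, on average and in the
worst case, where $\lg$ is the binary logarithm. How close one can get to this
bound is a classical question; see Knuth \cite[Section~5.3.1]{knuth}. Upper
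bounds come from algorithms built for the purpose, beginning with the merge
insertion of Ford and Johnson \cite{ford}. Iwama and Teruyama \cite{iwama}
reached $n\lg n-1.4106n+\bigO(\log n)$ on average, and Sergeev \cite{sergeev}
showed that $\lg n!+o(n)$ comparisons suffice. Improved lower bounds are known
for some small $n$ by computer search \cite{stober}, but no general lower bound
beyond $\lg n!+\bigO(1)$ is known.

A second line of work lowers the cost of the standard algorithms. QuickSort has
been equipped with large samples \cite{frazer,martinez} and with several pivots
and adaptive partitioning \cite{aumueller}, and it has been combined with
MergeSort and other methods \cite{edelkamp}. The leading term $n\lg n$ can be
attained in this way, which leaves the question of how small the linear term can
be made. The optimality results of \cite{aumueller,martinez} concern the choice
of a partition strategy or a sample size within a fixed scheme. To our
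knowledge, no bound better than the information-theoretic one has been available
for arbitrary combinations of partitioning, merging and tournaments. We solve
this problem exactly.

\subsection{Series--parallel algorithms}\label{sec:model}

At any time, the outcomes seen by a sorting algorithm generate, by transitivity,
a partial order on the keys, the \emph{known order}. A partial order is
\emph{series--parallel} if it can be built from single elements by taking
disjoint unions and by placing one order entirely below another. A (possibly
randomized) sorting algorithm is \emph{series--parallel} if, on every input, its
known order is series--parallel at all times. A comparison is \emph{redundant}
if its outcome is already known.

The class has a simple operational description. A set of keys is a
\emph{module} if, in the known order, every key outside it is above all of its
keys, below all of them, or incomparable with all of them. Let $A$ and $B$ be
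disjoint nonempty sets such that $A\cup B$ is a module and no key of $A$ is
comparable with a key of $B$. We consider two kinds of comparisons.
\begin{enumerate}
\item A \emph{link} compares the least element of $A$ with the least element of
  $B$, or the greatest with the greatest, provided these exist in the known
  order.
\item A \emph{pivot step} applies when $A=\{x\}$. It compares $x$ with a key
  $y\in B$ that is comparable with all keys of $B$.
\end{enumerate}
We show in Section~\ref{sec:steps} that an algorithm is series--parallel if and
only if each of its nonredundant comparisons is a link or a pivot step.

Insertion sort with any search strategy, including insertion into any kind of
binary search tree, uses only pivot steps. So does QuickSort with any number of
pivots, if the pivots are sorted by insertion and the other keys are classified
one at a time. MergeSort with the usual two-way merge and any merge pattern uses
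only links. So do tournament sort and sorting with binomial queues, pairing
heaps or leftist heaps. Merge insertion is not series--parallel, and neither are
HeapSort and ShellSort. Algorithms that shuffle a sorted sample back into the
sublists, or that sort small sublists by some other method, are treated in
Theorem~\ref{thm:hybrid}.

\subsection{Highlights of the results}

Let $X_n$ be the number of comparisons made by a series--parallel algorithm on a
uniformly random permutation of $n$ keys, and let $B_n$ be the corresponding
number for binary insertion.
\begin{itemize}
\item For every $n$ we have $\E[X_n]\ge\E[B_n]$ and $\max X_n\ge\max B_n$; see
  Theorem~\ref{thm:main}. Thus the best linear term in the mean oscillates
  between $-1.390n$ and $-1.381n$. A suitable insertion sort remains optimal
  when comparisons carry rather general tolls; see Theorem~\ref{thm:toll}.
\item Binary insertion minimizes all exponential moments, and the fraction of
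  inputs on which a series--parallel algorithm gets within $o(n)$ of $\lg n!$,
  or below it, is exponentially small; see Theorem~\ref{thm:pgf}.
\item Theorem~\ref{thm:equality} characterizes the algorithms with optimal mean.
  All of them satisfy $X_n\stackrel{d}{=}B_n$. Theorem~\ref{thm:clt} shows that
  no fixed quantile of $B_n$ can be improved on the scale of its standard
  deviation, and that a nearly optimal mean forces a normal limit law.
\item An algorithm that calls other routines on sublists cannot close a larger
  fraction of the gap between $\E[B_n]$ and $\lg n!$ than the best of these
  routines does; see Theorem~\ref{thm:hybrid}.
\end{itemize}

We prove no new lower bound for unrestricted algorithms, and whether they can
reach $\lg n!+\bigO(1)$ remains open. By \cite{sergeev}, some restriction is
necessary for a linear gap.

Several ingredients are classical. The product formula for the number of linear
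extensions of a series--parallel order can be found in \cite{stanley}, and
Schellekens \cite{schellekens} used such orders to compute the average cost of
given programs. The conditional probabilities of a pivot step are those used by
Aum\"uller, Dietzfelbinger and Klaue \cite{aumueller} to choose classification
trees. For links, our worst-case adversary resembles the weight argument for
finding the second largest key \cite[Section~5.3.3]{knuth}. The new point is that
the product formula is conserved factor by factor
(Proposition~\ref{prop:law}), so that the logarithm in the information-theoretic
argument may be replaced by any other function.

Section~\ref{sec:results} contains the precise statements.
Section~\ref{sec:setup} introduces a potential on series--parallel orders and
the probabilistic notation, and the proofs follow in Section~\ref{sec:proofs}.

\section{Detailed results}\label{sec:results}

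For $m\in\N$ and $j=\lfloor\lg m\rfloor$, let $D_m$ be the number of comparisons
in a binary search among $m$ equally likely gaps, so that
\[
  \Prob(D_m=j)=\frac{2^{j+1}}{m}-1,\qquad \Prob(D_m=j+1)=2-\frac{2^{j+1}}{m}.
\]
We set
\[
  b(m):=\E[D_m]=j+2-\frac{2^{j+1}}{m},\qquad v(m):=\Var(D_m).
\]
The function $b$ is nondecreasing and $b(1)=v(1)=0$. The cost $B_n$ of binary
insertion is distributed as $D_1+\dots+D_n$ with independent summands. We write
$\sigma_n^2:=\Var(B_n)$. Since $v(m)\le1/4$ for all $m$, and $v(m)\ge3/16$
whenever $1.2\le m/2^j\le1.6$, we have $\sigma_n^2=\Theta(n)$.

\begin{thm}\label{thm:main}
Let $n\in\N$. For every series--parallel algorithm we have
\[
  \E[X_n]\ge\sum_{m=1}^n b(m),\qquad \max X_n\ge\sum_{m=1}^n\lceil\lg m\rceil .
\]
Binary insertion attains both bounds. With $\theta=\lg n-\lfloor\lg n\rfloor$,
the first bound equals $n\lg n-c(\theta)n+\bigO(\log n)$, where
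\[
  c(\theta)=\theta-2+2^{1-\theta}\bigl(1+(1+\theta)\ln2\bigr)\in(1.381,\,1.390).
\]
In particular, $\E[X_n]\ge\lg n!+0.052n$ for all sufficiently large $n$.
\end{thm}

The expansion of $\E[B_n]$ is known, see \cite{edelkamp,iwama}; the lower bounds
are the new part. Knuth \cite[Section~5.3.1]{knuth} notes that binary insertion,
tree selection and two-way merging all lead to the worst-case count
$\sum_{m\le n}\lceil\lg m\rceil$. By Theorem~\ref{thm:main}, no mixture of these
methods does better. Table~\ref{tab} lists some values. The restriction to
series--parallel algorithms first matters at $n=5$.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l rrrrrrrr}
$n$ & 3 & 4 & 5 & 6 & 7 & 8 & 9 & 10\\
\hline
$\lg n!$ & 2.585 & 4.585 & 6.907 & 9.492 & 12.299 & 15.299 & 18.469 & 21.791\\
series--parallel, mean & 2.667 & 4.667 & 7.067 & 9.733 & 12.590 & 15.590 & 18.813 & 22.213\\
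series--parallel, worst case & 3 & 5 & 8 & 11 & 14 & 17 & 21 & 25\\
unrestricted, worst case & 3 & 5 & 7 & 10 & 13 & 16 & 19 & 22
\end{tabular}
\caption{Optimal numbers of comparisons for small $n$. The last row is taken
from \cite{knuth}.\label{tab}}
\end{table}

To state a more general result, we give each outcome of a link or pivot step a
\emph{type} $(s,m)$, where $m=|A|+|B|$. For a link, $s$ is the size of the set,
$A$ or $B$, that turns out to contain the minimum (respectively, the maximum) of
$A\cup B$. For a pivot step, $s-1$ is the number of keys of $B$ on the side of
$y$ on which $x$ falls. In both cases the two possible outcomes have types
$(s,m)$ and $(m-s,m)$ for some $1\le s<m$. We will see that an outcome of type
$(s,m)$ has conditional probability $s/m$.

\begin{thm}\label{thm:toll}
Let an outcome of type $(s,m)$ cost $\kappa(s,m)\in\R$. Define $\psi(1):=0$ and
\begin{equation}\label{eq:bellman}
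  \psi(m):=\min_{1\le s<m}\Bigl\{\frac sm\bigl(\kappa(s,m)+\psi(s)\bigr)
  +\frac{m-s}m\bigl(\kappa(m-s,m)+\psi(m-s)\bigr)\Bigr\}.
\end{equation}
The minimal expected total cost of a series--parallel algorithm without
redundant comparisons is $\sum_{m=1}^n\psi(m)$, and it is attained by an
insertion sort. The same holds for the worst-case cost if the weighted mean in
\eqref{eq:bellman} is replaced by the maximum of the two bracketed terms.
\end{thm}

For example, $\kappa(s,m)=1+\beta\mathbf 1_{\{2s<m\}}$ adds a penalty $\beta$
whenever the less likely outcome occurs, as for a mispredicted branch.

We return to unit costs and compare whole distributions.

\begin{thm}\label{thm:pgf}
Let $n\in\N$. For every series--parallel algorithm we have
\[
  \E\bigl[z^{X_n}\bigr]\ge\E\bigl[z^{B_n}\bigr]\quad(z\ge1),\qquad
  \E\bigl[z^{X_n}\bigr]\le\E\bigl[z^{B_n}\bigr]\quad(\tfrac12\le z\le1).
\]
Moreover, for $0\le u\le(n\ln2)/4$,
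\[
  \Prob\bigl(X_n\le\E[B_n]-u\bigr)\le\exp(-2u^2/n).
\]
\end{thm}

Taking $u=0.05n$ gives $\Prob(X_n\le\lg n!+0.002n)\le e^{-n/200}$ for large $n$.

We call a link or pivot step with outcome types $(s,m)$ and $(m-s,m)$
\emph{even} if both $s$ and $m-s$ lie in $[2^{j-1},2^j]$, where
$j=\lfloor\lg m\rfloor$.

\begin{thm}\label{thm:equality}
Let $n\in\N$. For a series--parallel algorithm the following are equivalent:
\begin{enumerate}
\item[(i)] $\E[X_n]=\E[B_n]$;
\item[(ii)] almost surely, every comparison is nonredundant and even;
\item[(iii)] $X_n$ and $B_n$ have the same distribution.
\end{enumerate}
\end{thm}

The cost $B_n$ is asymptotically normal; see Lent and Mahmoud \cite{lent}. Let
$\mathcal N$ denote the standard normal distribution function.

\begin{thm}\label{thm:clt}
Choose any series--parallel algorithm for each $n$, and let
$Y_n:=(X_n-\E[B_n])/\sigma_n$.
\begin{enumerate}
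\item[(a)] For all $x\in\R$ we have
  $\limsup_{n\to\infty}\Prob(Y_n\le x)\le\mathcal N(x)$.
\item[(b)] If $\E[X_n]=\E[B_n]+o(\sqrt n)$, then $Y_n$ converges in distribution
  to a standard normal random variable.
\end{enumerate}
\end{thm}

Finally, a \emph{hybrid algorithm} may use two operations besides links, pivot
steps and redundant comparisons.
\begin{itemize}
\item It may pass a module of $k$ pairwise incomparable keys to an arbitrary
  sorting routine, whose mean number of comparisons we denote by $a(k)$.
\item It may rearrange the keys of a module by a uniformly random permutation
  that it does not record, so that they become pairwise incomparable again.
\end{itemize}
We assume that the number of operations is bounded for each $n$. This covers,
for instance, median-of-$k$ QuickSort with sorted samples and reshuffled
sublists, and MergeSort with merge insertion for the base cases.

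\begin{thm}\label{thm:hybrid}
Let $0\le\varepsilon\le1$, and suppose that
$a(k)-\lg k!\ge\varepsilon(\E[B_k]-\lg k!)$ for every size $k$ for which a
routine is called. Then the number $X_n$ of comparisons of the hybrid algorithm
satisfies
\[
  \E[X_n]-\lg n!\ge\varepsilon\bigl(\E[B_n]-\lg n!\bigr).
\]
\end{thm}

For $k\le2$ we have $\E[B_k]=\lg k!$. For $k\ge3$ we have $a(k)>\lg k!$, because
$k!$ is not a power of two. Hence base cases of bounded size, even if sorted
optimally, leave a gap that is linear in $n$.

\section{Series--parallel orders and probabilistic set-up}\label{sec:setup}

For orders $P$ and $Q$ on disjoint sets, $P+Q$ denotes their disjoint union, and
$P\oplus Q$ denotes the order in which all of $P$ lies below all of $Q$. We allow
the empty order. Connectedness refers to the comparability graph. The number
$e(\cdot)$ of linear extensions satisfies
\begin{equation}\label{eq:count}
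  e(P\oplus Q)=e(P)e(Q),\qquad e(P+Q)=\binom{|P|+|Q|}{|P|}e(P)e(Q).
\end{equation}

Induced suborders of a series--parallel order are series--parallel. The order
$\mathsf N$ on four elements $a,b,c,d$, whose only relations are $a<b$, $c<b$ and
$c<d$, is neither a disjoint union nor of the form $P\oplus Q$ with nonempty
parts. So a series--parallel order contains no induced $\mathsf N$. (The converse
also holds \cite{valdes}, but we do not need it.)

Let $\psi:\N\to\R$ satisfy $\psi(1)=0$, and put $F(k):=\sum_{m=1}^k\psi(m)$. We
define a \emph{potential} $\Phi_\psi$ on series--parallel orders. It vanishes on
orders with at most one element and obeys
\begin{equation}\label{eq:potential}
\begin{split}
  \Phi_\psi(P\oplus Q)&=\Phi_\psi(P)+\Phi_\psi(Q),\\
  \Phi_\psi(P+Q)&=\Phi_\psi(P)+\Phi_\psi(Q)+F(|P|+|Q|)-F(|P|)-F(|Q|).
\end{split}
\end{equation}
These rules are consistent. They say that $\Phi_\psi$ is additive for $\oplus$
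and that $\Phi_\psi(\cdot)-F(|\cdot|)$ is additive for $+$. A series--parallel
order with at least two elements decomposes nontrivially with respect to exactly
one of the two operations, and its finest such decomposition is unique. Defining
$\Phi_\psi$ recursively through that decomposition gives \eqref{eq:potential}.

A chain has potential $0$, and an antichain of size $k$ has potential $F(k)$.
For $\psi=\lg$, \eqref{eq:count} gives $\Phi_{\lg}(P)=\lg e(P)$.

Let $Q$ be the order induced on a module of a series--parallel order $P$, and let
$P'$ arise from $P$ by replacing $Q$ with a series--parallel order $Q'$ on the
same set. Then $P'$ is series--parallel and
\begin{equation}\label{eq:local}
  \Phi_\psi(P)-\Phi_\psi(P')=\Phi_\psi(Q)-\Phi_\psi(Q').
\end{equation}
Indeed, delete all but one element of the module and write the remaining order
as an expression in $+$ and $\oplus$. Substituting $Q$ or $Q'$ for that element
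gives $P$ or $P'$, and \eqref{eq:local} follows from \eqref{eq:potential}.

Now consider an algorithm without redundant comparisons, so that
$X_n\le\binom n2$. Let $P_t$ be the known order after $t$ comparisons, and let
$\cF_t$ be generated by the internal randomness of the algorithm and the first
$t$ outcomes. The event $\{t\le X_n\}$ and the pair compared in step $t$ are
$\cF_{t-1}$-measurable. Given $\cF_t$, the true order of the keys is uniform
among the linear extensions of $P_t$. The order $P_0$ is an antichain and
$P_{X_n}$ is a chain.

\section{Proofs}\label{sec:proofs}

In Section~\ref{sec:steps} we identify the comparisons available to a
series--parallel algorithm and derive the conservation law.
Section~\ref{sec:onestep} compares a single step with a step of binary search.
Theorems~\ref{thm:main} and~\ref{thm:toll} are proved in Section~\ref{sec:mean},
and Theorems~\ref{thm:pgf} and~\ref{thm:equality} in Section~\ref{sec:pgf}. The
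last two subsections treat Theorems~\ref{thm:clt} and~\ref{thm:hybrid}.

\subsection{The conservation law}\label{sec:steps}

For incomparable $x,y$ in $P$, let $P[x<y]$ be the order generated by $P$ and
$x<y$. It arises by adding the relations $u<w$ for all $u\le x$ and $w\ge y$.

\begin{lem}\label{lem:steps}
Let $x,y$ be incomparable in $P$. If $P$, $P[x<y]$ and $P[y<x]$ are
series--parallel, then the comparison of $x$ and $y$ is a link or a pivot step.
\end{lem}

\begin{proof}
Start with the whole set. If the current set is of the form $Q\oplus Q'$ with
nonempty parts, then $x$ and $y$ lie in the same part, and we pass to that part.
If it is disconnected and $x$ and $y$ lie in the same component, we pass to that
component. All sets encountered are modules of $P$, and we end with one in which
$x$ and $y$ lie in different components $A\ni x$ and $B\ni y$. Then $A\cup B$ is
a module with induced order $A+B$. Within $A\cup B$, both outcomes add relations
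only between $A$ and $B$.

We first show that $y$ is comparable with all of $B$. Otherwise, since $B$ is
connected, there are $w,z\in B$ such that $w$ is comparable with $y$ and $z$,
while $y$ and $z$ are incomparable. By transitivity, $w$ is below both or above
both. In the first case, the only relations of $P[x<y]$ on $\{x,y,w,z\}$ are
$x<y$, $w<y$ and $w<z$, which form an induced $\mathsf N$. In the second case
$P[y<x]$ contains an induced $\mathsf N$, dually. Both are excluded. By symmetry,
$x$ is comparable with all of $A$.

Next suppose that there are $u\in A$ and $w\in B$ with $u>x$ and $w<y$. The only
relations of $P[x<y]$ on $\{x,y,u,w\}$ are $w<y$, $x<y$ and $x<u$, again an
induced $\mathsf N$. Hence $x$ is greatest in $A$ or $y$ is least in $B$.
Exchanging the roles of $x$ and $y$, we also see that $x$ is least in $A$ or $y$
is greatest in $B$.

If $|A|=1$ or $|B|=1$, the comparison is a pivot step. Otherwise neither $x$ nor
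$y$ is both least and greatest in its set. The two alternatives then force $x$
and $y$ to be both least or both greatest, and the comparison is a link.\qed
\end{proof}

\begin{lem}\label{lem:drop}
Let $P$ be series--parallel, and let $P'$ result from an outcome of type $(s,m)$
of a link or pivot step. Then $P'$ is series--parallel and, for every $\psi$ with
$\psi(1)=0$,
\[
  \Phi_\psi(P)-\Phi_\psi(P')=\psi(m)-\psi(s).
\]
In particular, $e(P')/e(P)=s/m$.
\end{lem}

\begin{proof}
Since $A\cup B$ is a module, all new relations lie within it. By
\eqref{eq:local} we may assume $P=A+B$. Reversing an order does not change its
potential, so by symmetry it suffices to treat the outcome $x<y$ in the
following two cases. We write $\Phi=\Phi_\psi$.

Let $x$ and $y$ be the least elements of $A$ and $B$, with $A=\{x\}\oplus A'$.
Then $s=|A|$ and $P'=\{x\}\oplus(A'+B)$. By \eqref{eq:potential},
\begin{align*}
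  \Phi(P)&=\Phi(A')+\Phi(B)+F(m)-F(s)-F(m-s),\\
  \Phi(P')&=\Phi(A')+\Phi(B)+F(m-1)-F(s-1)-F(m-s).
\end{align*}

Let $A=\{x\}$ and $B=L\oplus\{y\}\oplus R$. Then $s=|L|+1$ and
$P'=(\{x\}+L)\oplus\{y\}\oplus R$. As $F(1)=0$,
\begin{align*}
  \Phi(P)&=\Phi(L)+\Phi(R)+F(m)-F(m-1),\\
  \Phi(P')&=\Phi(L)+\Phi(R)+F(s)-F(s-1).
\end{align*}
In both cases the difference is $\psi(m)-\psi(s)$. The last claim is the case
$\psi=\lg$.\qed
\end{proof}

Both outcomes of a nonredundant comparison occur for some input. Hence
Lemmas~\ref{lem:steps} and~\ref{lem:drop} prove the description of
series--parallel algorithms given in Section~\ref{sec:model}.

\begin{prop}\label{prop:law}
Consider a series--parallel algorithm without redundant comparisons, and let
$(S_t,m_t)$ be the type of its $t$-th outcome. On every input and for every
$\psi:\N\to\R$ with $\psi(1)=0$,
\begin{equation}\label{eq:law}
  \sum_{t=1}^{X_n}\bigl(\psi(m_t)-\psi(S_t)\bigr)=\sum_{m=1}^n\psi(m).
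\end{equation}
Moreover, the types $(s_t,m_t)$ and $(m_t-s_t,m_t)$ of the two possible outcomes
of step $t$ are $\cF_{t-1}$-measurable. Given $\cF_{t-1}$, these outcomes have
probabilities $s_t/m_t$ and $(m_t-s_t)/m_t$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:drop}, the left-hand side of \eqref{eq:law} telescopes to
$\Phi_\psi(P_0)-\Phi_\psi(P_{X_n})=F(n)$. The two types are determined by
$P_{t-1}$ and the pair compared. An outcome leading to the order $P'$ has
conditional probability $e(P')/e(P_{t-1})$, which is given by
Lemma~\ref{lem:drop}.\qed
\end{proof}

\subsection{A single comparison}\label{sec:onestep}

Fix $1\le s<m$ and let $j=\lfloor\lg m\rfloor$. Let $S$ be $s$ with probability
$s/m$ and $m-s$ otherwise. Given $S$, let $D$ be distributed as $1+D_S$. Thus $D$
is the cost of a search among $m$ gaps that starts with the split $(s,m-s)$ and
continues by binary search. Set
\[
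  \xi:=1+b(S)-b(m),\qquad \delta:=\E[\xi]=\E[D]-b(m).
\]
Parts (a) and (b) of the next lemma express the well-known optimality of
balanced trees for equal weights; see \cite{knuth,parker}. We include a proof
because it also yields part~(c).

\begin{lem}\label{lem:one}
\begin{enumerate}
\item[(a)] We have $0\le\delta\le1$, and $\delta=0$ if and only if
  $s,m-s\in[2^{j-1},2^j]$. In that case $D\stackrel{d}{=}D_m$.
\item[(b)] We have $\E[z^D]\ge\E[z^{D_m}]$ for $z\ge1$, and
  $\E[z^D]\le\E[z^{D_m}]$ for $1/2\le z\le1$.
\item[(c)] For an absolute constant $C$ we have
  $\bigl|\Var(\xi)-\E[v(m)-v(S)]\bigr|\le C\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
From $\E[2^{-D_k}]=1/k$ we get $\E[2^{-D}]=\E[1/S]/2=1/m=\E[2^{-D_m}]$. For
$f:\Z\to\R$ let
\[
  f^*(d):=f(j)+\bigl(f(j+1)-f(j)\bigr)\bigl(2-2^{j+1-d}\bigr).
\]
This function is affine in $2^{-d}$ and agrees with $f$ at $j$ and $j+1$.
Therefore $\E[f^*(D)]=\E[f^*(D_m)]=\E[f(D_m)]$, and
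\begin{equation}\label{eq:chord}
  \E[f(D)]-\E[f(D_m)]=\E[(f-f^*)(D)].
\end{equation}

As a function of $y=2^{-d}$, the expression $z^d=y^{-\lg z}$ is convex for
$z\ge1$ and concave for $1/2\le z\le1$. No integer lies strictly between $j$ and
$j+1$. So for $f(d)=z^d$ we have $f\ge f^*$ on $\Z$ in the first case and
$f\le f^*$ in the second. This proves (b).

For $f(d)=d$, \eqref{eq:chord} reads $\delta=\E[g(D-j)]$ with
$g(k):=k-2+2^{1-k}$. Since $S<2^{j+1}$, we have $D-j\le2$. Furthermore,
\begin{equation}\label{eq:g}
  g(0)=g(1)=0,\qquad g(k)\ge2^{|k|}/8\quad\text{for } k=2\text{ and for }k\le-1.
\end{equation}
Hence $\delta\ge0$, with equality if and only if $D\in\{j,j+1\}$ almost surely,
that is, if and only if $s,m-s\in[2^{j-1},2^j]$. In that case the right-hand side
of \eqref{eq:chord} vanishes for all $f$. Also $\xi\le1$, because $b$ is
nondecreasing. This proves (a).

Finally, take $f(d)=(d-b(m))^2$. As $j\le b(m)\le j+1$, we have
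$|f(j+k)|\le(|k|+1)^2$ and $|f^*(j+k)|\le3+2^{1+|k|}$. By \eqref{eq:g} there is
an absolute constant $C'$ with $|(f-f^*)(j+k)|\le C'g(k)$ for all $k\le2$. Thus
\eqref{eq:chord} gives
\[
  \bigl|\Var(D)+\delta^2-v(m)\bigr|\le C'\delta .
\]
Now (c) follows from $\Var(D)=\Var(\xi)+\E[v(S)]$ and $\delta^2\le\delta$.\qed
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:toll}}\label{sec:mean}

We begin with Theorem~\ref{thm:toll}. By \eqref{eq:bellman} and
Proposition~\ref{prop:law}, on $\{t\le X_n\}$ we have
\[
  \E[\kappa(S_t,m_t)\mid\cF_{t-1}]\ge\E[\psi(m_t)-\psi(S_t)\mid\cF_{t-1}].
\]
Summing over $t$, taking expectations and using \eqref{eq:law} gives the lower
bound on the mean. In the worst-case version of \eqref{eq:bellman}, every
comparison has an outcome whose type $(s,m)$ satisfies
$\kappa(s,m)\ge\psi(m)-\psi(s)$. Fix the internal randomness of the algorithm
and always choose such an outcome. These outcomes are consistent with some
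input, whose cost is at least $\sum_{m\le n}\psi(m)$ by \eqref{eq:law}.

For the upper bounds, insert the keys one at a time into a growing chain. When
the new key is confined to $m$ consecutive gaps, compare it with the key that
separates the first $s$ gaps from the others, where $s$ is a minimizer in the
recursion. This is a pivot step with types $(s,m)$ and $(m-s,m)$. By induction,
the $i$-th insertion has mean (respectively, maximal) cost $\psi(i)$. This proves
Theorem~\ref{thm:toll}.

For Theorem~\ref{thm:main} we may drop all redundant comparisons and take
$\kappa=1$. The split $s=\lfloor m/2\rfloor$ is even, so Lemma~\ref{lem:one}(a)
shows that $\psi=b$ solves \eqref{eq:bellman}. The worst-case recursion is solved
by $\psi(m)=\lceil\lg m\rceil$, with the same minimizer. This gives both bounds
and shows that binary insertion attains them.

For the expansion let $k=\lfloor\lg n\rfloor$, so that $n=2^{k+\theta}$. Summing
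over dyadic blocks, we obtain
\[
  \sum_{m=1}^n\lfloor\lg m\rfloor=nk-2^{k+1}+\bigO(\log n),\qquad
  \sum_{m=1}^n\frac{2^{\lfloor\lg m\rfloor+1}}m=2^{k+1}(1+\theta)\ln2+\bigO(\log n),
\]
which yields the formula for $c$. We have $c(0)=c(1)=2\ln2$ and
$c'(\theta)=1-(\ln2)^2(1+\theta)2^{1-\theta}$. Since $(1+\theta)2^{1-\theta}$ is
strictly unimodal, $c'$ has at most two zeros. They lie near $0.175$ and $0.749$,
where $c$ takes the values $1.389\ldots$ and $1.381\ldots$. The last claim follows
from Stirling's formula and $\lg e>1.4426$.\qed

\subsection{Proofs of Theorems~\ref{thm:pgf} and~\ref{thm:equality}}\label{sec:pgf}

Redundant comparisons only increase $X_n$, so in Theorem~\ref{thm:pgf} we may
assume that there are none. Fix $z>0$ and let $G(m):=\E[z^{D_m}]$. Applying
\eqref{eq:law} to $\psi=\ln G$ gives
\begin{equation}\label{eq:product}
  \frac{z^{X_n}}{\E[z^{B_n}]}=\prod_{t=1}^{X_n}\frac{z\,G(S_t)}{G(m_t)}.
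\end{equation}
The factors are positive and their number is bounded. By
Lemma~\ref{lem:one}(b), the conditional mean of the $t$-th factor given
$\cF_{t-1}$ is at least $1$ if $z\ge1$, and at most $1$ if $1/2\le z\le1$.
Successive conditioning proves the two inequalities.

Each $D_m$ takes values in an interval of length one. So Hoeffding's lemma
\cite{hoeffding} gives, for $0\le\lambda\le\ln2$,
\begin{equation}\label{eq:laplace}
  \E\bigl[e^{-\lambda(X_n-\E[B_n])}\bigr]\le
  \E\bigl[e^{-\lambda(B_n-\E[B_n])}\bigr]\le e^{n\lambda^2/8}.
\end{equation}
Markov's inequality with $\lambda=4u/n$ completes the proof of
Theorem~\ref{thm:pgf}.

For Theorem~\ref{thm:equality}, consider first an algorithm without redundant
comparisons. Put
\[
  \xi_t:=1+b(S_t)-b(m_t),\qquad \delta_t:=\E[\xi_t\mid\cF_{t-1}].
\]
Then \eqref{eq:law} with $\psi=b$ becomes
\begin{equation}\label{eq:sum}
  X_n-\E[B_n]=\sum_{t=1}^{X_n}\xi_t,\qquad\text{so that}\qquad
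  \E[X_n]-\E[B_n]=\E\Bigl[\sum_{t=1}^{X_n}\delta_t\Bigr].
\end{equation}
Assume (i). Almost surely there is no redundant comparison, since otherwise
dropping these would contradict Theorem~\ref{thm:main}. By \eqref{eq:sum} and
Lemma~\ref{lem:one}(a), almost surely all $\delta_t$ vanish, which is (ii).
Under (ii), Lemma~\ref{lem:one}(a) shows that every factor in \eqref{eq:product}
has conditional mean $1$. Hence $\E[z^{X_n}]=\E[z^{B_n}]$ for all $z>0$, which is
(iii). Clearly (iii) implies (i).\qed

\subsection{Proof of Theorem~\ref{thm:clt}}

We use the martingale central limit theorem in the following form; see
\cite[Corollary~3.1 and the remarks after it]{hall}. If the increments of a
triangular array of martingales are bounded by constants tending to $0$, and the
sums of their conditional variances tend to $1$ in probability, then the
terminal values are asymptotically standard normal.

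For (a) we may again assume that there are no redundant comparisons. Write
$X=X_n$, fix $x$, and let
\[
  T:=\lfloor\E[B_n]+x\sigma_n\rfloor=\bigO(n\log n),\qquad
  \mathcal E:=\{X\le T\}=\{Y_n\le x\}.
\]
For $t\le X\wedge T$ set $\eta_t:=\xi_t-\delta_t$. For $t>X\wedge T$ let the
$\eta_t$ be independent fair signs, and enlarge the filtration accordingly. Then
$M_t:=\sum_{i\le t}\eta_i$ is a martingale with increments bounded by $\lg n+1$.
Let $V_t:=\sum_{i\le t}\E[\eta_i^2\mid\cF_{i-1}]$.

The main step is to determine $V_X$ by applying the conservation law to the
variance function $v$. With $w_t:=v(m_t)-v(S_t)$, identity \eqref{eq:law} gives
$\sum_{t\le X}w_t=\sigma_n^2$. Let
\[
  W:=\sum_{t\le X\wedge T}\bigl(\E[w_t\mid\cF_{t-1}]-w_t\bigr).
\]
By orthogonality of martingale differences, $\E[W^2]\le T$ and
$\E[M_{X\wedge T}^2]\le T(\lg n+1)^2$. Hence the event $\mathcal G$ that
$|W|\le n^{2/3}$ and $|M_{X\wedge T}|\le n^{2/3}$ has probability $1-o(1)$. On
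$\mathcal E\cap\mathcal G$, \eqref{eq:sum} gives
\[
  0\le\sum_{t\le X}\delta_t=X-\E[B_n]-M_X\le x\sigma_n+n^{2/3},
\]
and then Lemma~\ref{lem:one}(c) yields
\begin{equation}\label{eq:V}
  V_X=\sigma_n^2+W+\bigO\Bigl(\sum_{t\le X}\delta_t\Bigr)=\sigma_n^2+\bigO(n^{2/3}).
\end{equation}

Let $\tau_\pm$ be the first $t$ with $V_t\ge\sigma_n^2\pm n^{3/4}$. These stopping
times are bounded, and $V_{\tau_\pm}=\sigma_n^2+\bigO(n^{3/4})$ always holds. The
martingale central limit theorem shows that $M_{\tau_-}/\sigma_n$ is
asymptotically standard normal. By Doob's inequality,
\[
  \E\Bigl[\max_{\tau_-\le t\le\tau_+}(M_t-M_{\tau_-})^2\Bigr]
  \le4\,\E[V_{\tau_+}-V_{\tau_-}]=\bigO(n^{3/4}).
\]
For large $n$, on $\mathcal E\cap\mathcal G$ we have $\tau_-\le X\le\tau_+$ by
\eqref{eq:V}, and also $M_X\le X-\E[B_n]\le x\sigma_n$. Therefore
\[
  \Prob(\mathcal E)\le\Prob\bigl(M_{\tau_-}\le x\sigma_n+n^{2/5}\bigr)+o(1)
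  =\mathcal N(x)+o(1),
\]
which proves (a).

For (b), taking $\lambda=1/\sigma_n$ in \eqref{eq:laplace} shows that
$\E[e^{-Y_n}]$ is bounded for large $n$. So the negative parts of the $Y_n$ are
uniformly integrable. Since $\E[Y_n]\to0$, the sequence is bounded in $L_1$ and
hence tight. Let $Y$ be a limit in distribution along a subsequence. Uniform
integrability of the negative parts and Fatou's lemma give $\E[Y]\le0$. By (a),
the distribution function of $Y$ is at most $\mathcal N$. As
\[
  \E[Y]=\int_\R\bigl(\mathcal N(x)-\Prob(Y\le x)\bigr)\,\mathrm dx,
\]
the two distribution functions coincide.\qed

\subsection{Proof of Theorem~\ref{thm:hybrid}}

Both additional operations replace the order on a module by a chain or an
antichain, so the known order stays series--parallel. A linear extension is
specified by the order within the module and, independently of that, by the set
of positions of the module together with the order of the other keys. It follows
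that after either operation the true order is still uniform among the linear
extensions of the known order. It also follows that a called routine receives a
uniformly random permutation.

Let $\psi:=(1-\varepsilon)\lg+\,\varepsilon b$, so that
$F(k)=(1-\varepsilon)\lg k!+\varepsilon\E[B_k]$. We check that, given the past,
no operation lowers $\Phi_\psi$ in expectation by more than its expected cost.
\begin{itemize}
\item A link or pivot step costs $1$. By Lemmas~\ref{lem:drop}
  and~\ref{lem:one}(a), the expected decrease is
  \[
    (1-\varepsilon)\E[\lg(m/S)]+\varepsilon(1-\delta)\le1,
  \]
  because $\E[\lg(m/S)]$ is the entropy of a binary outcome. A redundant
  comparison changes nothing.
\item A call on $k$ keys lowers the potential by $F(k)$, by \eqref{eq:local}. By
  assumption, $F(k)\le a(k)$.
\item Reshuffling a module with order $Q$ raises the potential by
  $F(|Q|)-\Phi_\psi(Q)$. This is nonnegative by induction on
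  \eqref{eq:potential}, since $\psi$ is nondecreasing and therefore
  $F(k)+F(l)\le F(k+l)$.
\end{itemize}
The potential starts at $F(n)$ and ends at $0$. Summing over all operations gives
$\E[X_n]\ge F(n)$, as claimed.\qed

\begin{thebibliography}{99}

\bibitem{aumueller}
M.~Aum\"uller, M.~Dietzfelbinger, and P.~Klaue, \emph{How good is multi-pivot
Quicksort?}, ACM Trans. Algorithms \textbf{13} (2016), no.~1, Art.~8.

\bibitem{edelkamp}
S.~Edelkamp, A.~Wei{\ss}, and S.~Wild, \emph{QuickXsort: a fast sorting scheme in
theory and practice}, Algorithmica \textbf{82} (2020), 509--588.

\bibitem{ford}
L.~R. Ford, Jr. and S.~M. Johnson, \emph{A tournament problem}, Amer. Math.
Monthly \textbf{66} (1959), 387--389.

\bibitem{frazer}
W.~D. Frazer and A.~C. McKellar, \emph{Samplesort: a sampling approach to minimal
storage tree sorting}, J. ACM \textbf{17} (1970), 496--507.

\bibitem{hall}
P.~Hall and C.~C. Heyde, \emph{Martingale limit theory and its application},
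Academic Press, 1980.

\bibitem{hoeffding}
W.~Hoeffding, \emph{Probability inequalities for sums of bounded random
variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem{iwama}
K.~Iwama and J.~Teruyama, \emph{Improved average complexity for comparison-based
sorting}, arXiv:1705.00849, 2017.

\bibitem{knuth}
D.~E. Knuth, \emph{The art of computer programming, Vol.~3: Sorting and
searching}, 2nd ed., Addison-Wesley, 1998.

\bibitem{lent}
J.~Lent and H.~M. Mahmoud, \emph{On tree-growing search strategies}, Ann. Appl.
Probab. \textbf{6} (1996), 1284--1302.

\bibitem{martinez}
C.~Mart\'{\i}nez and S.~Roura, \emph{Optimal sampling strategies in Quicksort and
Quickselect}, SIAM J. Comput. \textbf{31} (2001), 683--705.

\bibitem{parker}
D.~S. Parker, Jr., \emph{Conditions for optimality of the Huffman algorithm},
SIAM J. Comput. \textbf{9} (1980), 470--489.

\bibitem{schellekens}
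M.~Schellekens, \emph{A modular calculus for the average cost of data
structuring}, Springer, 2008.

\bibitem{sergeev}
I.~S. Sergeev, \emph{On the asymptotic complexity of sorting}, Electronic
Colloquium on Computational Complexity, Report TR20-096, 2020.

\bibitem{stanley}
R.~P. Stanley, \emph{Enumerative combinatorics, Vol.~1}, 2nd ed., Cambridge
University Press, 2012.

\bibitem{stober}
F.~Stober and A.~Wei{\ss}, \emph{Lower bounds for sorting 16, 17, and 18
elements}, Proc. ALENEX 2023, SIAM, 2023.

\bibitem{valdes}
J.~Valdes, R.~E. Tarjan, and E.~L. Lawler, \emph{The recognition of series
parallel digraphs}, SIAM J. Comput. \textbf{11} (1982), 298--313.

\end{thebibliography}

\end{document}
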